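\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\hh}{\hat h}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\Lsep}{L^{\mathrm{sep}}}
\newcommand{\Lbar}{\overline{L}}
\newcommand{\xbar}{\bar x}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\nm}{\operatorname{nm}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{conj}{Conjecture}

\begin{document}

\title[Small Points in Drinfeld Modules]{Galois Groups of Small Points in Drinfeld Modules and the Lehmer Conjecture}
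\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denis conjectured that a non-torsion point of degree $D$ on a Drinfeld module has canonical height at least $c/D$.
For Drinfeld modules with complex multiplication, the Carlitz module among them, we prove this for all points in solvable extensions, and more generally for all separable points whose Galois group has no large alternating composition factor.
Classical groups of any rank are allowed.
For separable points, the conjecture is thereby reduced to the case of an alternating factor of degree at least $D^{1-\epsilon}$, which remains open.
The proof combines a function field version of the Amoroso--David theorem, the classification of primitive permutation groups, and a resultant estimate for points whose conjugates are dense in a coset of a finite additive group.
\end{abstract}

\maketitle

\section{Conjectures and Theorems}
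\label{theorems}

A question raised by Lehmer~\cite{lehmer} in 1933 has become the conjecture that a nonzero algebraic number of degree $D$, if not a root of unity, has height at least $c/D$ for an absolute constant $c>0$.
Dobrowolski~\cite{dob} obtained the lower bound
\begin{equation}
\label{dobrowolski}
	\frac{c}{D} \left( \frac{\log\log D}{\log D} \right)^3 \qquad (D \ge 16),
\end{equation}
and only the constant has been improved since.
The logarithms can be removed under hypotheses on the Galois group.
Amoroso and David~\cite{ad} extended~(\ref{dobrowolski}) to tuples of multiplicatively independent numbers, and deduced Lehmer's conjecture for generators of Galois extensions.
Our subject is the corresponding problem in characteristic~$p$.

Let $K$ be a global function field with constant field $\F_q$, and let $A$ be the ring of functions regular away from a place $\infty$.
Let $L$ be a finite separable extension of $K$, and let $\phi$ be a Drinfeld $A$-module over $L$, the structure map $A \to L$ being the inclusion.
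(General references are~\cite{goss} and~\cite{hayes}.)
We say that $\phi$ has {\em complex multiplication} if its ring of endomorphisms over $\Lbar$ has rank over $A$ equal to the rank of $\phi$.
This is automatic in rank~1.
The {\em Galois group of} a point $x \in \Lsep$ is that of the Galois closure of $L(x)/L$, and $\Alt(m)$ is the alternating group on $m$ letters.

Denis~\cite{denis} attached to $\phi$ a canonical height $\hh$, which vanishes exactly on the torsion points, and proposed the following.

\begin{conj}
\label{lehmerconj}
There is $c>0$, depending on $\phi$ and $L$, such that $\hh(x) \ge c/[L(x):L]$ for every non-torsion $x \in \Lbar$.
\end{conj}

Denis proved the bound~(\ref{dobrowolski}) for separable points of the Carlitz module.
Demangos~\cite{demangos} found bounds of similar shape for modules with many supersingular primes.
Bosser and Galateau~\cite{bg} sharpened these in the case of complex multiplication, gave a polynomial bound in general, and proved the conjecture for purely inseparable points when $\phi$ has a supersingular prime.
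David and Pacheco~\cite{dp} proved it for points in abelian extensions, where the height is in fact bounded below by a constant.
Bauch\`ere~\cite{bauchere} extended this, under complex multiplication, to central extensions of fields with bounded local degrees.

We do not prove Conjecture~\ref{lehmerconj} in full.
Our first result passes from abelian extensions to solvable ones.

\begin{theorem}
\label{solvable}
If $\phi$ has complex multiplication, then Conjecture~\ref{lehmerconj} holds for the points of the maximal solvable extension of $L$.
\end{theorem}

Solvability is much more than the proof needs.
Among all the finite simple groups, only the large alternating groups have to be avoided.

\begin{theorem}
\label{main}
Suppose $\phi$ has complex multiplication, and fix $m$.
There is $c>0$ such that $\hh(x) \ge c/[L(x):L]$ for every non-torsion $x \in \Lsep$ whose Galois group has no composition factor $\Alt(k)$ with $k>m$.
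\end{theorem}

Behind Theorem~\ref{main} is a description of the possible counterexamples.
Taking a division point divides the height by the same factor by which it usually multiplies the degree, and we first discount this effect.
Call $x \in \Lsep$ {\em reduced} if there is no nonzero finite $A$-submodule $M$ such that all elements of $x+M$ are conjugate to $x$.

\begin{theorem}
\label{structure}
Suppose $\phi$ has rank~1, and let $0<\epsilon<1$.
There is $c>0$ with the following property.
If $x \in \Lsep$ is a reduced non-torsion point of degree $D$ over $L$ and $\hh(x)<c/D$, then the Galois group of $x$ has a composition factor $\Alt(m)$ with $m \ge D^{1-\epsilon}$.
\end{theorem}

As a consequence, the degree disappears from the logarithms in Denis's bound.

\begin{cor}
\label{carlitz}
For the Carlitz module over $\F_q(T)$ there is $c>0$ such that
	$$\hh(x) \ge \frac{c}{D} \left( \frac{\log\log m}{\log m} \right)^3$$
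whenever $m \ge 16$ and $x$ is a separable non-torsion point of degree $D$ whose Galois group has no composition factor $\Alt(k)$ with $k>m$.
\end{cor}

Along the way we prove an analogue of the Amoroso--David theorem.
For a nonzero ideal $\fa$ of $A$, write $|\fa|=\#(A/\fa)$, and similarly $|a|$ for a nonzero element.
Let $\phi[\fa]$ denote the $\fa$-torsion.

\begin{theorem}
\label{independent}
Suppose $\phi$ is sign-normalized of rank~1.
Given $n \ge 1$ and $\epsilon>0$, the following holds for all sufficiently small $h>0$.
Let $x_1,\ldots,x_n \in \Lsep$ be integral over $A$, linearly independent for the action of $A$ through $\phi$, and of canonical height at most $h$.
Let $k=L(\phi[\fa])$, where $\log|\fa| \le (\log h^{-1})^4$.
Then
	$$[k(x_1,\ldots,x_n):k] \ge h^{-n+\epsilon}.$$
\end{theorem}

Section~\ref{local} fixes notation and proves a local estimate.
Section~\ref{hilbert} proves Theorem~\ref{independent}.
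That theorem makes the Galois group of a small point almost as transitive as linear algebra permits, and in Section~\ref{groups} we deduce that it acts on a large block as an alternating, affine or classical group.
Theorem~\ref{independent} cannot dispose of the last two cases, since the examples of Section~\ref{examples} show that no power of $D$ can be saved in Theorem~\ref{structure}.
We show instead that in these cases the conjugates fill a positive proportion of a coset of a finite additive group.
For such points, Section~\ref{additive} gives a resultant argument that loses no logarithm.
Section~\ref{remaining} discusses what is left.

\section{Estimates using local heights}
\label{local}

Until further notice, $\phi$ is sign-normalized of rank~1, so that $L$ contains the normalizing field.
Put $G=\Gal(\Lsep/L)$.
``Integral'' means integral over $A$, and $O_k$ is the ring of integral elements of a field $k$.
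The letters $c$ and $C$ denote positive constants which may change from line to line.
We use three facts from Hayes's theory~\cite{hayes}.
\begin{enumerate}
\item[(H1)] The polynomial $\phi_a(X)$ has degree $|a|$ and integral coefficients, and its leading coefficient is a root of unity.
\item[(H2)] We have $\phi[\fa] \cong A/\fa$, and $G$ acts on it through a subgroup of bounded index in $(A/\fa)^\ast$, unramified at the finite primes not dividing $\fa$.
\item[(H3)] A prime of $A$ that splits completely in $L$ has a generator $\pi$ with $\phi_\pi(X) \equiv X^{|\pi|} \pmod{\pi}$.
We fix one such generator for each of these primes, and call it a {\em split prime}.
\end{enumerate}
By Lemma~3 of~\cite{poonen2}, for $|\fa|$ large,
\begin{equation}
\label{euler}
	\#(A/\fa)^\ast \ge c\,|\fa|/\log\log|\fa|.
\end{equation}
Hence a torsion point of degree $d$ over $L$ has order $\fa$ with $|\fa| \le Cd^2$.

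Normalize the absolute values of $K$ so that the product formula holds and $|a|_\infty=|a|$ for $a \in A$.
If $w$ is a place of a finite extension $F$ above a place $v$ of $K$, then $|\;|_w$ extends $|\;|_v$.
Sums over $w$ always carry the weights $[F_w:K_v]/[F:K]$.
For a nonconstant $T \in A$, the canonical local heights are
	$$\lambda_w(z)=\lim_{i \to \infty} |T|^{-i} \log^+ |\phi_{T^i}(z)|_w,$$
and $\hh=\sum_w \lambda_w$; see~\cite{poonen1}.
They satisfy
	$$\lambda_w(\phi_a(z))=|a|\lambda_w(z), \qquad \lambda_w(y \pm z) \le \max\{\lambda_w(y),\lambda_w(z)\}.$$
The difference $\lambda_w(z)-\log^+|z|_w$ is bounded, and is zero at finite places.
In particular, a non-integral point of degree $D$ has height at least $c/D$.

For $i=\sum_j i_j|T|^j$ with $0 \le i_j<|T|$, put $B_i(X)=\prod_j \phi_{T^j}(X)^{i_j}$.
This polynomial has degree $i$, and the $B_i$ form a basis of $O_L[X]$.
Bases of this kind are used by Benedetto~\cite{benedetto}.
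Let $\partial^{(s)}$ be the $s$-th Hasse derivative.

\begin{lemma}
\label{basis}
If $w|\infty$, $\nu \ge 2$, $i \le \nu$ and $s \ge 0$, then
	$$\log|\partial^{(s)}B_i(z)|_w \le \nu\lambda_w(z)+C(s+1)\log\nu.$$
\end{lemma}

\begin{proof}
The case $s=0$ holds because $B_i$ has $O(\log\nu)$ factors and $\log|\phi_{T^j}(z)|_w \le |T|^j\lambda_w(z)+C$.
On a small disc about $0$, the map $\phi_T$ multiplies absolute values by $|T|$, so $\lambda_w(u) \le C|u|_w$ there.
Thus $\nu\lambda_w(z+u) \le \nu\lambda_w(z)+C$ for $|u|_w \le c/\nu$.
Cauchy's inequality on this disc gives the result for all $s$.
\end{proof}

\section{Proofs using Hilbert functions}
\label{hilbert}

Our proof of Theorem~\ref{independent} follows the method of Amoroso and Viada~\cite{av} for tori, with Frobenius twists as in~\cite{az}.
Varieties are reduced and are taken over $\Lbar$.
For $Y \subset \A^n(\Lbar)$, let $\HF(Y,\nu)$ be the dimension of the space of functions on $Y$ given by polynomials of degree at most $\nu$.
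We quote three results.
\begin{enumerate}
\item[(F1)] (Chardin~\cite{chardin}) If $V$ has pure dimension $d$, then $\HF(V,\nu) \le \binom{\nu+d}{d}\deg V$.
\item[(F2)] (Chardin and Philippon~\cite{cp}) If $Y$ is a set of isolated common zeros of polynomials of degree at most $\delta$, then $\HF(Y,n\delta)=\#Y$.
\item[(F3)] (Yu~\cite{yu}) A proper connected algebraic $A$-submodule of $\phi^n$ satisfies an equation $\sum \phi_{a_i}(X_i)=0$ with $a_i \in A$ not all zero.
By induction, a connected algebraic submodule of dimension $f$ is isogenous to $\phi^f$.
\end{enumerate}

We may assume $\epsilon<1$.
Put $\theta=\epsilon/(10n^3)$ and $t=\log h^{-1}$.
In this section constants may depend on $n$ and $\epsilon$.
Let ${\bf x}=(x_1,\ldots,x_n)$, and let $\Sigma$ be its set of conjugates over $k$.
Call a split prime $\pi$ {\em good} if it does not divide $\fa$ and $h^{-\theta} \le |\pi| \le h^{-2\theta}$.
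By~(H2) and~(H3), all primes of $L$ above a good $\pi$ have the same Frobenius element $\sigma_\pi \in \Gal(k/L)$.
Thus $\sigma_\pi(b) \equiv b^{|\pi|} \pmod\pi$ for $b \in O_k$.
Extend $\sigma_\pi$ to $\Lbar$, and put $Y_\pi=\sigma_\pi^{-1}\phi_\pi(Y)$ for $Y \subset \A^n(\Lbar)$.

The next lemma and its proof are transposed from~\cite{ad}.

\begin{lemma}
\label{congruence}
If $F \in O_k[X_1,\ldots,X_n]$ vanishes to order $\mu$ on $\Sigma$ and $\pi$ is good, then $\pi^\mu$ divides $F(y)$ for each $y \in \Sigma_\pi$.
\end{lemma}

\begin{proof}
We may assume $y=\sigma_\pi^{-1}\phi_\pi({\bf x})$.
By appending coordinates to ${\bf x}$, we may also assume that $O_k[{\bf x}]$ is integrally closed.
The kernel $I$ of $O_k[X] \to O_k[{\bf x}]$ is then locally generated by a regular sequence, since both rings are regular.
Hence $O_k[X]/I^\mu$ has no $O_k$-torsion.
As $k({\bf x})/k$ is separable, $F$ lies in $(I \otimes k)^\mu$, and therefore in $I^\mu$.
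Finally, each $f \in I$ satisfies
	$$f^{\sigma_\pi}(\phi_\pi({\bf x})) \equiv f({\bf x})^{|\pi|}=0 \pmod\pi. \qedhere$$
\end{proof}

\begin{lemma}
\label{slow}
There is a constant $C_1$ such that for $2 \le \nu \le h^{-1+2\theta}$,
	$$\HF\Big(\bigcup_{\pi \text{ good}} \Sigma_\pi,\nu\Big) \le C_1\HF(\Sigma,\nu).$$
\end{lemma}

\begin{proof}
The products $B_{i_1}(X_1)\cdots B_{i_n}(X_n)$ with $\sum i_j \le \nu$ are a basis of the integral polynomials of degree at most $\nu$.
We use this basis to define sup norms $\|\;\|_w$ on linear functionals and on their wedge products.
Fix an integer $\mu \ge 1$.
Among the functionals $F \mapsto \partial^{(\alpha)}F(z)$ with $z \in \Sigma$ and $|\alpha|<\mu$, choose a maximal independent set $f_1,\ldots,f_r$.
Each $\alpha$ accounts for at most $\HF(\Sigma,\nu)$ of them, so $r \le \mu^n\HF(\Sigma,\nu)$.
Adjoin a maximal set of evaluations $g_1,\ldots,g_s$, with $g_j$ at a point of $\Sigma_{\pi_j}$ and $\pi_j$ good, such that
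	$$\omega=f_1 \wedge\cdots\wedge f_r \wedge g_1 \wedge\cdots\wedge g_s \ne 0.$$
It suffices to prove $s \le Cr$ for some constant value of $\mu$.

Since $\nu|\pi_j|h \le 1$, Lemma~\ref{basis} gives
	$$\sum_{w|\infty}\log\|\omega\|_w \le C_0\,t\,(\mu r+s),$$
with $C_0$ independent of $\mu$.
The common kernel of the $f_i$ is defined over $k$.
At a finite place $w$, compute $\|\omega\|_w$ in a $w$-integral basis which extends a basis of this kernel.
Each nonzero maximal minor is block triangular, and Lemma~\ref{congruence} gives $\|\omega\|_w \le \prod_j |\pi_j|_w^\mu$.
The product formula now yields $\mu\theta ts \le C_0t(\mu r+s)$.
Take $\mu=\lceil 2C_0/\theta \rceil$.
\end{proof}

\begin{lemma}
\label{degrees}
Let $Z \ne \A^n$ be an irreducible variety containing ${\bf x}$, and let $V$ be the union of its conjugates over $k$.
\begin{enumerate}
\item[(a)] We have $\deg V_\pi \ge \frac12\deg V$ for all but at most $\log_2\deg V$ good primes.
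\item[(b)] If $\pi,\pi'$ are good and $|\pi| \ne |\pi'|$, then $V_\pi$ and $V_{\pi'}$ have no common component.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=\dim Z$.
For nonzero $b \in A$, let $e(b)$ count the $u \in \phi[b]^n$ with $Z+u \subset V$.
This number is the same for all components of $V$, so $e(bb') \ge e(b)e(b')$ for coprime $b,b'$.
The map $\phi_b$ is \'etale on $\A^n$ and extends to an endomorphism of projective space given by forms of degree $|b|$.
Thus
	$$e(b)\deg\phi_b(V)=|b|^d\deg V.$$
So the product of the ratios $e(\pi)/|\pi|^d=\deg V/\deg V_\pi$, over any set of good primes, is at most $\deg V$.
This proves~(a).

If~(b) fails, then $\phi_\pi(Z)=\phi_{\pi'}(\tau Z)$ for some $\tau \in \Aut(\Lbar/L)$.
Some power $\tau^e$ fixes $Z$, and it follows that $\phi_{\pi^i}(Z)=\phi_{\pi'^i}(Z)$ for all positive multiples $i$ of $e$.
Let $J$ be the group of translations preserving $Z$, and put $J[b]=J \cap \phi[b]^n$.
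Comparing degrees, we get
\begin{equation}
\label{equal}
	\#J[\pi^i]\,|\pi|^{-id}=\#J[\pi'^i]\,|\pi'|^{-id}.
\end{equation}
Let $J_0$ be the largest connected algebraic $A$-submodule of $J$, and let $f$ be its dimension.
An open subgroup of $G$ preserves $J[\pi^\infty]$.
By~(H2), $J[\pi^\infty]$ is therefore stable under $1+\pi^jA$ for some $j$, and hence under $\pi^jA$.
So $\pi^jA \cdot J[\pi^\infty]$ is an $A$-submodule of $J$, and the identity component of its Zariski closure lies in $J_0$.
Consequently a fixed power of $\pi$ sends $J[\pi^\infty]$ into $J_0$.
By~(F3), $\#J[\pi^i]$ lies between two positive multiples of $|\pi|^{if}$ as $i \to \infty$.
The same holds for $\pi'$, so~(\ref{equal}) forces $f=d$.
Then $Z={\bf x}+J_0$, and $\phi_{\pi^e-\pi'^e}({\bf x}) \in J_0$.
Since $d<n$, this contradicts~(F3) and the independence of the $x_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{independent}]
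Suppose $\#\Sigma<h^{-n+\epsilon}$.
For $0 \le i \le n$, put
	$$\nu_i=\lceil h^{-1+\epsilon/n-3n\theta(i+1)} \rceil,$$
so that $h^{-2\theta} \le \nu_i \le h^{-1+2\theta}$ for small $h$.
Let $Z_i$ be the common zero set of the polynomials of degree at most $\nu_i$ that vanish on $\Sigma$.
Counting coefficients shows $Z_0 \ne \A^n$.
So the dimensions at ${\bf x}$ of $Z_0 \supset\cdots\supset Z_n$ lie in $[0,n-1]$, and two consecutive ones agree.
Hence some $Z_i$ and $Z_{i+1}$ have a common component $Z$ through ${\bf x}$, of dimension $d<n$.
Let $V$ be the union of its conjugates over $k$.
Then $\Sigma \subset V$, and $\deg V \le \nu_i^n$ by B\'ezout's theorem.

Fix an integer $R>2^{n+1}C_1$.
By the Chebotarev density theorem, at least $ct$ values in $[h^{-\theta},h^{-2\theta}]$ occur as $|\pi|$ for at least $h^{-\theta/2}$ split primes each.
Only $O(t^4)$ primes divide $\fa$ or are exceptions in Lemma~\ref{degrees}(a).
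So by that lemma there is a set $\Pi$ of $R$ good primes such that $V^\ast=\bigcup_{\pi \in \Pi}V_\pi$ has degree at least $\frac R2\deg V$.

Let $\Lambda$ be a general affine subspace of codimension $d$, with equations $u_1=\cdots=u_d=0$.
It meets $V^\ast$ transversally in $\deg V^\ast$ smooth points.
We claim that for each such point $z$ there is a polynomial $F_z$ of degree at most
	$$m=\lceil R(n\nu_i+1)h^{-2\theta(n-1)} \rceil$$
which vanishes at the other points and not at $z$.
For $\pi \in \Pi$, the set $Y=V \cap \phi_\pi^{-1}(\sigma_\pi\Lambda)$ consists of isolated points of $Z_i \cap \phi_\pi^{-1}(\sigma_\pi\Lambda)$.
By~(F2), every function on $Y$ is given by a polynomial of degree at most $n\nu_i$.
Hence every subset $Y'$ of $Y$ is cut out in degree $n\nu_i+1$.
(To exclude a point outside $Y'$, use $1-uP$, where the affine function $u$ vanishes there and $P=1/u$ on $Y'$.)
So there is $F$ of degree at most $n\nu_i+1$ with no zero in $\phi_\pi^{-1}(\sigma_\pi z)$, vanishing at all other points of $Y$.
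Write
	$$\prod_{u \in \phi[\pi]^n}F(X+u)=F'(\phi_\pi(X)).$$
Then $\sigma_\pi^{-1}F'$ has degree at most $|\pi|^{n-1}(n\nu_i+1)$, is nonzero at $z$, and vanishes at all other points of $V_\pi \cap \Lambda$.
The product of these over $\pi \in \Pi$ proves the claim.

The functions $F_zu_1^{\alpha_1}\cdots u_d^{\alpha_d}$ are linearly independent on $V^\ast$.
Indeed, the $u_j$ are local coordinates at each $z$, so a relation $\sum F_zP_z(u)=0$ fails at a point $z$ for which $P_z$ has least order at the origin.
Therefore
	$$\HF(V^\ast,2m) \ge \binom{m+d}{d}\frac R2\deg V.$$

On the other hand, $2m|\pi| \le \nu_{i+1}$ for small $h$.
If $F$ has degree at most $2m$ and vanishes on $\Sigma_\pi$, then $F^{\sigma_\pi}\circ\phi_\pi$ vanishes on $\Sigma$, and so on $V \subset Z_{i+1}$.
Thus $F$ vanishes on $V_\pi$.
By Lemma~\ref{slow} and~(F1),
	$$\HF(V^\ast,2m) \le C_1\HF(V,2m) \le 2^dC_1\binom{m+d}{d}\deg V.$$
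This contradicts the choice of $R$.
\end{proof}

\section{Proofs using additive subgroups}
\label{additive}

For a nonzero integral $z$, put $\nm(z)=\sum_{w|\infty}\log|z|_w$, and put $\nm(0)=0$.
The product formula shows $\nm(z) \ge 0$.
The point of the next lemma is that its error term is only logarithmic in the number of summands.

\begin{lemma}
\label{subgroup}
If $U \subset \Lsep$ is a finite additive group of integral points of height at most $h$, then
	$$\sum_{u \in U}\nm(u) \le 2h\,\#U+C\log\#U.$$
\end{lemma}

\begin{proof}
Let $\nu=\#U \ge 2$.
Up to a root of unity, $\det(B_i(u))_{i<\nu,\,u \in U}$ is the Vandermonde determinant of $U$, whose square is $\pm(\prod_{u \ne 0}u)^\nu$.
By Lemma~\ref{basis}, at each $w|\infty$,
	$$\nu\sum_{u \ne 0}\log|u|_w \le 2\sum_{u \in U}(\nu\lambda_w(u)+C\log\nu).$$
Sum over $w$ and divide by $\nu$.
\end{proof}

From now on $\pi$ is one fixed split prime.

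\begin{prop}
\label{criterion}
For each $\delta>0$ there is $c>0$ with the following property.
Let $x \in \Lsep$ be an integral non-torsion point of degree $D$.
Let $S'$ be a set of conjugates of $x$, and let $W$ be the additive group generated by $S'-S'$.
Suppose that $\#S' \ge \delta\,\#W$ and that
	$$\#(W+\phi_\pi(\sigma W)) \ge D^{3/2} \quad\text{for all } \sigma \in G.$$
Then $\hh(x) \ge c/D$.
\end{prop}

\begin{proof}
We may assume $x \in S'$.
Let $I$ be the average of $\nm(y-\phi_\pi(\sigma z))$ over $y,z \in x+W$ and $\sigma \in G$.

Let $F$ be the minimal polynomial of $x$ over $L$, and let $F_\pi(X)=\prod_z(X-\phi_\pi(z))$, the product being over the roots of $F$.
By~(H3), $F_\pi \equiv F \pmod\pi$.
If $y$ is a root of $F$, then $F_\pi(y)$ is divisible by $\pi$, and it is nonzero because the roots of $F_\pi$ have height $|\pi|\hh(x)$.
Hence for $y,z \in S'$, the average over $\sigma$ is $\nm(F_\pi(y))/D \ge (\log|\pi|)/D$.
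The remaining terms are nonnegative, so
	$$I \ge \delta^2(\log|\pi|)/D.$$

The symmetric generating set $S'-S'$ of $W$ has density at least $\delta$, so its Cayley graph has diameter at most $3/\delta$.
Thus $\hh \le 6\hh(x)/\delta$ on $W$.
For fixed $\sigma$, the point $y-\phi_\pi(\sigma z)$ is uniformly distributed on a coset of $U=W+\phi_\pi(\sigma W)$.
This coset generates a group of order at most $p\,\#U$, whose elements are integral and have height at most $C\hh(x)/\delta$.
Lemma~\ref{subgroup} gives
	$$I \le C\hh(x)/\delta+CD^{-3/2}\log(2D).$$
The two bounds prove the proposition for large $D$.
For bounded $D$ it follows from Northcott's theorem.
\end{proof}

\section{Proofs using permutation groups}
\label{groups}

We turn to Theorem~\ref{structure}.
Over a finite Galois extension of $L$, any rank~1 module is isomorphic to a sign-normalized one.
Passing to this extension keeps a point reduced, changes its degree by a bounded factor, and replaces its Galois group by a normal subgroup.
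So the conventions of Section~\ref{local} may be retained.

Suppose the theorem is false.
Then there is a sequence of reduced non-torsion points $x$ with $D\hh(x) \to 0$ whose Galois groups have no composition factor $\Alt(m)$ with $m \ge D^{1-\epsilon}$.
We have $D \to \infty$ by Northcott's theorem, and we may assume that $x$ is integral and $\hh(x) \le 1/D$.
Asymptotic notation and the word ``bounded'' refer to this sequence, and we pass to subsequences freely.

Let $S$ be the set of conjugates of $x$, and let $\TT$ be the torsion submodule of $\Lsep$.
The quotient $\VV=\Lsep/\TT$ is a $K$-vector space on which $G$ acts.
Write $\bar y$ for the class of $y$.
By a {\em line} we mean a subspace $K\bar y$ with $y \in S$, and we say that $y$ {\em lies on} it.
Put $\ell=K\xbar$.
Stabilizers in $G$ are denoted by subscripts.
We write $G(\fa)$ for the subgroup fixing $\phi[\fa]$ pointwise, and $G^0$ for the subgroup fixing $\TT$ pointwise.

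The first lemma plays the part of Rausch's reduction~\cite{rausch} in the classical problem.
Here the difficulty is that an additive group of torsion points need not be a submodule.

\begin{lemma}
\label{fibres}
At most $D^{o(1)}$ points of $S$ lie on each line.
\end{lemma}

\begin{proof}
If $g\xbar=\zeta\xbar$ with $g \in G$ and $\zeta \in K$, then $\zeta$ has finite order, so $\zeta \in \F_q^\ast$.
Thus it suffices to bound $[G_{\xbar}:G_x]$.

The group $G_{\xbar}$ is generated by $G_x$ and at most $\log_2D$ elements $g_i$.
The torsion points $g_ix-x$ have degree at most $D^2$, so they generate a module $\phi[\fa]$ with $\log|\fa|=O(\log^2D)$.
This module is $G$-stable, so it contains $(S-x) \cap \TT$.
Theorem~\ref{independent}, with $n=1$ and $h=1/D$, gives $[G:G_xG(\fa)]=D^{o(1)}$.
So it suffices to bound the order of the additive group
	$$H'=\{\,gx-x \mid g \in G(\fa) \cap G_{\xbar}\,\} \subset \phi[\fa].$$

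Let $\Delta$ be the image of $G_x$ in $(A/\fa)^\ast$.
It has index $D^{o(1)}$ by~(H2).
Its additive span $R$ preserves $H'$, and by~(\ref{euler}) has index $D^{o(1)}$ in $A/\fa$.
The characters of $A/\fa$ form a module isomorphic to $A/\fa$.
Those trivial on $R$ form a $\Delta$-stable subgroup $R^\perp$ of order $D^{o(1)}$.
An element of $R^\perp$ with annihilator $\fb$ has a $\Delta$-orbit of size at least $\#(A/\fb)^\ast D^{-o(1)}$, so $|\fb|=D^{o(1)}$.
Let $\fc$ be the annihilator of all of $R^\perp$.
At each prime, at least half the elements of $R^\perp$ have an annihilator with the same valuation as $\fc$.
By averaging, some element has $|\fb|^2 \ge |\fc|$.
Thus $|\fc|=D^{o(1)}$.

By duality $\fc/\fa \subset R$, so the submodule $\fc H'$ is contained in $H'$.
It is zero, because $x+H' \subset S$ and $x$ is reduced.
Hence $\#H' \le \#\phi[\fc]=|\fc|$.
\end{proof}

Lemma~\ref{fibres} and Theorem~\ref{independent} give the following, for each fixed $n$.
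\begin{enumerate}
\item[$(\ast)$] If $\log|\fa|=O(\log^3D)$, then every $n$-tuple of linearly independent lines has a $G(\fa)$-orbit of size at least $D^{n-o(1)}$.
\end{enumerate}
The group $G$ is transitive on lines.
Let $B$ be a block containing $\ell$ which is minimal among blocks with more than one element.
Then $G_B$ induces a primitive group $\Gamma$ on $B$.
Two distinct lines are independent, so by~$(\ast)$ every orbit of $\Gamma_\ell$ on $B\setminus\{\ell\}$ has size at least $D^{1-o(1)}$.
In particular $\#B=D^{1-o(1)}$ and $[G:G_B]=D^{o(1)}$.
So independent $n$-tuples in $B$ have $\Gamma$-orbits of size at least $D^{n-o(1)}$.

Put $\|z\|=\max_w\lambda_w(z)$, the maximum being over all places of $\Lsep$.
This induces a $G$-invariant ultrametric norm on $\VV$ over $(K,|\;|_\infty)$.
Let $Q$ be the order of the residue field at $\infty$.

\begin{lemma}
\label{spacing}
There is $\rho>0$ such that the points of $S$ lying on lines of $B$ are covered by $q-1$ closed balls of radius $\rho$, and any two of them on different lines are at distance at least $\rho$.
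Moreover, a subspace of $\VV$ of dimension $r$ contains at most $Q^r$ lines of $B$.
\end{lemma}

\begin{proof}
Each line meets $\F_q^\ast\bar S$ in a single $\F_q^\ast$-orbit.
The distance between these orbits is a $G$-invariant ultrametric on lines.
Let $\rho$ be its least positive value on $B$.
Being at distance at most $\rho$ is an invariant equivalence relation on $B$, so by primitivity any two lines of $B$ are at distance exactly $\rho$.
This gives the first assertion, with centers $\zeta\xbar$ for $\zeta \in \F_q^\ast$.

On each line of $B$, choose a vector of $\F_q^\ast\bar S$ within $\rho$ of $\xbar$.
The differences of these vectors have norm exactly $\rho$.
In a subspace of dimension $r$, the closed ball of radius $\rho$ modulo the open ball has dimension at most $r$ over the residue field.
This gives the second assertion.
\end{proof}

It follows that $B$ eventually contains $n$ independent lines, for each fixed $n$.
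Hence
\begin{equation}
\label{large}
	\log\#\Gamma/\log D \to \infty.
\end{equation}

\begin{lemma}
\label{types}
Either $\Gamma$ is of affine type, or its socle is a classical simple group acting on an orbit of subspaces, or of pairs of subspaces, of its natural module.
\end{lemma}

\begin{proof}
By the O'Nan--Scott theorem~\cite[Chapter~4]{dm}, $\Gamma$ is affine, or almost simple, or of diagonal type, or it preserves a product structure $B=B_0^k$ with $k \ge 2$.
In the last case, the points differing from $\ell$ in one coordinate contain an orbit of $\Gamma_\ell$ of size at most $k\,\#B_0 \le D^{1/2+o(1)}$, which is too small.
In the diagonal case, the socle is $\Omega^k$ with $\Omega$ simple, and $\#B=(\#\Omega)^{k-1}$.
If $k \ge 3$, the images of $\ell$ under the $k$ factors again contain an orbit that is too small.
If $k=2$, then $\#\Gamma \le 2(\#\Aut\Omega)^2 \le 2(\#B)^4$, contrary to~(\ref{large}).

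In the almost simple case we use a theorem of Liebeck~\cite{liebeck}, which depends on the classification of finite simple groups.
It states that one of the following holds:
\begin{enumerate}
\item[(i)] $\#\Gamma<(\#B)^9$;
\item[(ii)] the socle is $\Alt(m)$, acting on $k$-subsets or on partitions into parts of equal size;
\item[(iii)] the socle is classical, acting on an orbit of subspaces or, in the linear case, on pairs of subspaces of complementary dimensions.
\end{enumerate}
(In characteristic~2, a symplectic group may be viewed here as an odd-dimensional orthogonal group.)
Case~(i) contradicts~(\ref{large}).
In case~(ii), consider the points obtained from $\ell$ by a transposition.
Unless the action is the natural one, they number $O((\#B)^{2/3})$, which is too few.
So $m=\#B=D^{1-o(1)}$.
The subgroup of $G$ preserving every translate of $B$ has index at most $[G:G_B]!<m!/2$.
Its image in $\Gamma$ is thus a nontrivial normal subgroup, and contains $\Alt(m)$.
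So $\Alt(m)$ is a composition factor of the Galois group of $x$, which we have excluded.
\end{proof}

Since $G/G^0$ is abelian and $\Gamma$ is not, the image of $G^0_B$ in $\Gamma$ contains the socle.
Put $S^0=G^0x$ and $H=(S^0-x) \cap \TT$.
Then $H$ is an additive group, and the fibers of $S^0 \to \VV$ are cosets of $H$.

\begin{prop}
\label{dense}
There is a set $S_1 \subset S$, lying on lines of $B$, such that $\#S_1 \ge c\,\#B$ and $S_1-S_1$ generates an additive group of order at most $C\,\#S_1$.
\end{prop}

\begin{proof}
We take the two cases of Lemma~\ref{types} in turn.

\medskip
\noindent{\em Case 1: $\Gamma$ is of affine type.}

The socle $E$ is an elementary abelian $r$-group acting regularly on $B$, and $\Gamma_\ell$ acts irreducibly on $E$.
An element of $G$ fixing $\ell,e_1\ell,\ldots,e_j\ell$ centralizes the $e_i$, so it fixes every line of $\langle e_1,\ldots,e_j\rangle\ell$.
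Thus~$(\ast)$ shows, for each fixed $j$, that
\begin{equation}
\label{cube}
	\langle e_1,\ldots,e_j\rangle\ell \text{ spans a space of dimension at most } j+1.
\end{equation}
With $j=1$, Lemma~\ref{spacing} gives $r \le Q^2$.
So the rank of $E$ tends to infinity.

Let $\VV_B$ be the span of $B$.
In the image of $G_B$ in $\GL(\VV_B)$, let $\tilde E$ be the preimage of $E$, and let $Z$ be the subgroup fixing every line of $B$.
The group $Z$ acts on each line by a character, and this character is constant on any minimal dependent set of lines.
Such sets exist by~(\ref{cube}).
By primitivity all the characters agree, so $Z$ consists of scalars in $\F_q^\ast$.

The commutator defines an alternating pairing $E \times E \to Z$, whose radical is trivial or all of $E$.
If the radical were trivial, the pairing would be nondegenerate on some subgroup of rank~6.
The span of the corresponding orbit of $\ell$ would have dimension at least $r^3>7$, contrary to~(\ref{cube}).
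So $\tilde E$ is abelian.

Suppose $r \ne p$.
Then $\tilde E$ is diagonalizable over $\overline K$, and $\xbar$ has a nonzero component in each eigenspace.
The ratios of the characters that occur generate the dual of $E$.
So we can find four of these characters $\chi_0,\ldots,\chi_3$ and elements $e,e' \in E$ at which $(\chi_i/\chi_0)_{i=1}^3$ takes the values $(\zeta,1,\zeta)$ and $(1,\zeta,\zeta)$, with $\zeta \ne 1$.
Then $\ell,e\ell,e'\ell,ee'\ell$ are independent, contrary to~(\ref{cube}).

Hence $r=p$, and $\tilde E=E \times Z$.
Thus $E$ acts linearly on $\VV_B$, with cyclic vector $\xbar$.
For $e,e' \in E$, the operators $u=e-1$ and $v=e'-1$ commute and are nilpotent.
By~(\ref{cube}), $1,u,u^2$ are dependent, so $u^2=0$; likewise $v^2=0$.
Also $1,u,v,uv$ are dependent.
Multiplying a relation among them by $uv$, $v$ and $u$ shows that $uv=0$.

The group $E$ lies in the image of $G^0_B$ in $\GL(\VV_B)$, since $\#Z$ is prime to $p$.
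For $e \in E$, choose $x_e \in S^0$ above $e\xbar$; it is unique modulo $H$.
Because $uv=0$, the expression
	$$\beta(e,e')=x_{ee'}-x_e-x_{e'}+x$$
defines a symmetric map $E \times E \to \TT/H$.
Applying an element of $G^0$ that induces $e''$ gives $\beta(e,e')=\beta(e''e,e')-\beta(e'',e')$.
So $\beta$ is biadditive.
We claim that its values generate a group $P$ of order at most $Q^2$.

The group $P$ is generated by the classes of $O(\log^2D)$ torsion points of degree at most $D^4$.
These points and $H$ lie in a module $\phi[\fa]$ with $\log|\fa|=O(\log^3D)$; for $H$, see the proof of Lemma~\ref{fibres}.
Put $N=G(\fa) \cap G_{\xbar}$, a normal subgroup of $G_\ell$.
If $g \in N$, then $gx_e \equiv x_{geg^{-1}}+(gx-x) \pmod H$.
Hence $\beta$ is invariant under the action of $N$ on $E$.
By Clifford's theorem, $E$ is a semisimple $N$-module.
By~$(\ast)$, each nontrivial $N$-orbit on $E$ has size at least $D^{1-o(1)}$.
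So $E$ is a simple $N$-module.
Fix $e \ne 1$.
The lines $\xi(e)\ell$ with $\xi \in \End_N(E)$ are all fixed by a subgroup of $G(\fa)$ of index at most $D^2$.
By~$(\ast)$ they lie in a plane, so $\#\End_N(E) \le Q^2$ by Lemma~\ref{spacing}.
By Schur's lemma, $E$ has at most $Q^2$ invariant bilinear forms over $\F_p$.
The dual of $P$ embeds in the space of these forms, which proves the claim.

Take $S_1=\bigcup_e(x_e+H)$.
The map $e \mapsto x_e-x$ is additive modulo the preimage of $P$ in $\TT$.
So $S_1-S_1$ generates a group of order at most $Q^2\,\#E\,\#H=Q^2\,\#S_1$.

\medskip
\noindent{\em Case 2: the socle $\Omega$ of $\Gamma$ is classical.}

Let $M=\F_s^d$ be the natural module.
(For the standard facts on classical groups used below, see~\cite{kl}.)
By~(\ref{large}), $d \to \infty$.
After taking orthogonal complements or annihilators, each line of $B$ corresponds to a subspace of $M$ or of $M^\ast$ of dimension $k \le d/2$, or to one of each.
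We record this as a single subspace $U$ of $M \oplus M^\ast$.
The orbit lengths satisfy $\#B \ge s^{kd/5}$ for large $d$.
So $s=D^{o(1)}$ and $[\Gamma:\Omega]=D^{o(1)}$.
Independent $n$-tuples in $B$ therefore have $\Omega$-orbits of size at least $D^{n-o(1)}$.

There are at most $s^{2d}$ long root elements, and some of them move $\ell$.
Hence $s^{2d} \ge D^{1-o(1)}$, and $k \le 10$.
The sum of the subspaces attached to at most three lines then has only $s^{O(1)}=D^{o(1)}$ subspaces.
Counting the orbit of the tuple, we obtain for $j \le 3$:
\begin{equation}
\label{closure}
	\text{if } U_0 \subset U_1+\cdots+U_j, \text{ then the lines } \ell_0,\ldots,\ell_j \text{ are dependent.}
\end{equation}

Fix $U$, and a nonzero $u \in U$ belonging to $M$ or $M^\ast$.
Since $d$ is large, there are long root elements $g=1+\eta$ and $g'=1+\eta'$ with $\eta\eta'=\eta'\eta=0$ such that $\eta u$ and $\eta'u$ are independent modulo $U$.
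(In the linear, symplectic and unitary cases, take two transvections moving $u$ whose centers are independent modulo $U$ and are fixed by both.
In the orthogonal case, take $\eta=(\cdot,a)b-(\cdot,b)a$, and $\eta'$ likewise with $b'$, where $a,b,b'$ span a general totally singular space and $u$ pairs nontrivially with $a$.)
The root subgroup $\{1+\alpha\eta\}$ has order at least $s^{1/2}$, and its elements send $U$ to distinct subspaces of $U+gU$.
By~(\ref{closure}) and Lemma~\ref{spacing}, $s \le Q^4$.
Next, $U,gU,g'U,gg'U$ are distinct, and the last lies in the sum of the others.
So $B$ contains a minimal dependent set $\ell_0,\ldots,\ell_j$ with $j=2$ or $3$.

Now $s$ and $k$ are bounded.
By Witt's theorem, $\Omega$ has a bounded number of orbits on $B^4$.
Also, the orbit of a tuple of at most four elements of $B$ has size between $cs^{df}$ and $Cs^{df}$, where $f$ is the dimension of the sum of their subspaces.
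The orbit of $(\ell_0,\ldots,\ell_j)$ has size at least $(\#B)^{j-o(1)}$.
Since the exponents $f$ are integers, its size is in fact at least $c(\#B)^j$.

Let $S_0$ be the set of points of $S^0$ on lines of $B$, and let $Y$ be its image in $\VV$, so that $\#B \le \#Y<q\,\#B$.
We have shown that an equation $a_0y_0+\cdots+a_jy_j=0$ with $a_i \in K^\ast$ has at least $c(\#Y)^j$ solutions in $Y$.
Fix $y_3$ by pigeonhole if $j=3$.
By Cauchy--Schwarz, the equation $a_0(y_0-y_0')=a_1(y_1'-y_1)$ has at least $c(\#Y)^3$ solutions.
By Cauchy--Schwarz again, so does
	$$y_1-y_2+y_3-y_4=0.$$
A single $G^0_B$-orbit contains at least $c(\#Y)^3$ of these quadruples.
The alternating sums of their lifts to $S_0$ are torsion points, hence fixed by $G^0$, so they lie in a single coset of $H$.
Since $\#S_0=\#Y\,\#H$, at least $c(\#S_0)^3$ quadruples in $S_0$ have the same alternating sum.
By Cauchy--Schwarz, at least as many have alternating sum zero.

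We conclude with the Balog--Szemer\'edi--Gowers theorem and Ruzsa's version of Freiman's theorem~\cite[Chapters 2 and~5]{tv}.
Together they say that if a finite subset $S_0$ of an $\F_p$-vector space has at least $c(\#S_0)^3$ such quadruples, then it has a subset $S_1$ of size at least $c'\#S_0$ lying in a coset of a subgroup of order at most $C'\#S_1$.
Here $c'$ and $C'$ depend only on $c$ and $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
Take $S_1$ as in Proposition~\ref{dense}.
By Lemma~\ref{spacing}, it has a subset $S'$ with $\#S' \ge \#S_1/q$ lying in a ball of radius $\rho$.
The group $W$ generated by $S'-S'$ has order at most $C\,\#S'$, and its elements have norm at most $\rho$.
If $y,y' \in S'$ lie on different lines and $\sigma \in G$, then
	$$\|\phi_\pi(\sigma(y-y'))\| \ge |\pi|\rho>\rho,$$
so this element is not in $W$.
By Lemma~\ref{fibres}, $S'$ meets $D^{1-o(1)}$ lines.
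Therefore $\#(W+\phi_\pi(\sigma W)) \ge D^{2-o(1)}$.
Proposition~\ref{criterion} gives $\hh(x) \ge c/D$, which contradicts $D\hh(x) \to 0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{solvable} and~\ref{main}, and of Corollary~\ref{carlitz}]
Suppose $\phi$ has complex multiplication.
Over a finite Galois extension of $L$, it is isogenous to a sign-normalized rank~1 module over the integral closure of its endomorphism ring; see~\cite[Section~4.7]{goss} and~\cite{hayes}.
An isogeny multiplies canonical heights by its degree.
This reduction does not increase degrees of points or create composition factors, so we may assume $\phi$ is sign-normalized of rank~1.

If the conjugates of $x$ include $x+\phi[\fb]$, they form a union of cosets of $\phi[\fb]$.
The monic isogeny with kernel $\phi[\fb]$ then divides the degree of $x$ by $|\fb|$ and multiplies its height by $|\fb|$.
Its target is one of the finitely many sign-normalized rank~1 modules.
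Repeating this, we reach a reduced point $y$, of degree $D'$ say, with $D'\hh(y)=D\hh(x)$.
The Galois group of $y$ is a quotient of that of $x$.

Suppose the alternating composition factors of the latter have degree at most $m$.
By Theorem~\ref{structure} with $\epsilon=1/2$, either $D'\hh(y) \ge c$ or $D' \le m^2$.
In the second case, Northcott's theorem applied to $y$ gives Theorem~\ref{main}, and hence Theorem~\ref{solvable}.
For the Carlitz module, Denis's bound~(\ref{dobrowolski}) applied to $y$ gives Corollary~\ref{carlitz}.
\end{proof}

\section{Examples}
\label{examples}

Theorem~\ref{solvable} is sharp up to the constant.
Let $\phi$ have rank~1, fix a non-torsion $y \in L$, and let $\phi_a(x)=y$.
Then $x$ has degree at most $|a|$ and height $\hh(y)/|a|$.
Its Galois group is contained in $(A/a) \rtimes (A/a)^\ast$.

Reduced points can be just as small without a large alternating factor.
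For the Carlitz module over $\F_q(T)$, consider the additive polynomial
	$$X+T\phi_{T^n}(X).$$
After division by $X$, its reciprocal polynomial is Eisenstein at $T$.
So its nonzero roots are conjugate, of degree $D=q^n-1$.
They are not integral, and hence not torsion.
The difference of two of them is another, so they are reduced.
A root $x$ satisfies
	$$q^n\hh(x)=\hh(x/T) \le \hh(x)+O(1),$$
so $\hh(x)=O(1/D)$.
Its Galois group lies in $\GL_n(\F_q)$, so every alternating composition factor has degree $D^{o(1)}$.
Thus the threshold $c/D$ in Theorem~\ref{structure} has the right order of magnitude.

\section{Points with large alternating factors}
\label{remaining}

For separable points and modules with complex multiplication, what remains of Conjecture~\ref{lehmerconj} is the case of a reduced point with a composition factor $\Alt(m)$, where $m \ge D^{1-\epsilon}$.
This includes the generic case of the full symmetric group, and neither of our estimates reaches it.
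In that case $n$ distinct conjugates generate a field of degree about $D^n$, so Theorem~\ref{independent} says no more for large $n$ than for $n=1$.
Such a set of conjugates also has very few additive relations, so Proposition~\ref{criterion} does not apply.
Without additive structure, the determinant estimate of Lemma~\ref{subgroup} has an error of order $(\log D)/D$ per pair of points, while a fixed prime gains only a multiple of $1/D$.

Without complex multiplication there is an earlier obstacle.
Both Lemma~\ref{congruence} and Proposition~\ref{criterion} use the congruence~(H3), for which we have no substitute.

\end{document}
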